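\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}^{\mathrm{sg}}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
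\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ct}{\mathcal T}
\newcommand{\cx}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sS}{\mathsf S}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title[Obstructions to absorption of singularities]{Obstructions to categorical absorption of singularities: traces, monodromy and non-isolated threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which singularities of a projective variety can be absorbed by derived categories of finite-dimensional algebras. For complex zero loci of globally generated bundles on smooth varieties, we find the complete list of such isolated singularities: nodes in odd dimension and $A_n$-singularities in even dimension. This rests on a monodromy argument and on an obstruction, valid in every characteristic, for all isolated Gorenstein singularities $Q/(f)$ with $f\in\fm_Q^2$, where the ambient ring $Q$ may be singular. In positive characteristic, this obstruction also detects $F$-purity.

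In dimension three, we treat all canonical Gorenstein singularities, isolated or not. At an absorbed point, the length of the finite part of $T^1$ equals the rank of the local class group. In particular, the compound $A$-singularities that can be absorbed are exactly the toric ones.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions (SODs) break the derived category of a projective variety $X$ into smaller pieces. Among the simplest pieces able to carry singularities are derived categories of finite-dimensional algebras $R_i$. This leads to the \emph{Kawamata type semiorthogonal decompositions (KSODs)} of \cite{KPS}, that is, admissible SODs
\[
\Db(X)=\langle \mathcal P,\Db(R_1),\dots,\Db(R_n)\rangle\quad\text{with }\mathcal P\subseteq\Perf(X).
\]
A tilting object gives a KSOD with $n=1$ and $\mathcal P=0$.

KSODs exist for many surfaces with cyclic quotient singularities \cite{KKS}, nodal varieties \cite{KPS} and cones over Fano varieties \cite{KP}. Negative K-theory gives global obstructions \cite{KPS}. Our starting point is the local obstruction of Kalck--Klapproth--Pavic \cite[Theorem 1.11]{KKP}. It concerns isolated singularities of odd-dimensional complex projective Gorenstein varieties which are of type ADE, or singular equivalent to a Gorenstein threefold singularity with a small resolution. All of these are hypersurface singularities, and they show that only nodes among them can be absorbed by finite-dimensional algebras. We extend this theorem to even dimensions, to arbitrary characteristic, to singularities that are not complete intersections and, for threefolds, to non-isolated singularities.

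\subsection{Obstructions to KSODs}
For a large class of varieties we obtain a complete answer.

\begin{thm}\label{T:List}
Let $X$ be a complex variety of dimension $d\geq1$ which is the zero scheme of a regular section of a globally generated vector bundle on a smooth projective variety. If $\Db(X)$ admits a KSOD, then every isolated singularity of $X$ is a node if $d$ is odd, and of type $A_n$ for some $n$ if $d$ is even.

Conversely, in every dimension, each of these singularities occurs on such a variety with a KSOD.
\end{thm}

\subsection{Obstructions to absorption of isolated singularities}
Let $k$ be an algebraically closed field of any characteristic. We write $\Dsg=\Db/\Perf$ for the singularity category of a variety or a noetherian ring.

\begin{defn}[{\cite[Definitions 1.6 and 1.9]{KKP}}]
Let $X$ be a projective variety over $k$ and $\sS\subseteq\Sing(X)$ a closed subset. An \emph{algebraic categorical absorption} of $\sS$ is an admissible subcategory $\ca\subseteq\Db(X)$ with an admissible SOD $\ca=\langle\Db(R_1),\dots,\Db(R_n)\rangle$, for $k$-algebras $R_i$, such that every complex supported on $\sS$ is isomorphic in $\Dsg(X)$ to an object of $\ca$.
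\end{defn}

A KSOD yields such an absorption for every $\sS$.

\begin{defn}
An \emph{embedded deformation} of a complete local $k$-algebra $S$ is a presentation $S=Q/(f)$, where $Q$ is a complete local $k$-algebra and $f\in\fm_Q^2$ is a non-zero-divisor.
\end{defn}

Every singular complete intersection has one. Hence our main result contains \cite[Theorem 1.11]{KKP}.

\begin{thm}\label{T:Main}
Let $X$ be a projective Gorenstein variety over $k$ and $s\in X$ an isolated singularity. Assume that $S=\widehat\co_{X,s}$ has dimension $d\geq1$ and has an embedded deformation $S=Q/(f)$.

If there is an algebraic categorical absorption of $s$, then $Q$ is regular and the following hold.
\begin{enumerate}
\item If $d$ is odd, then $S\cong k\ps{z_0,\dots,z_d}/(z_0z_1+\dots+z_{d-1}z_d)$ is a node.
\item If $d$ is even, then
\[
S\cong k\ps{z_0,\dots,z_d}/(g(z_0,z_1,z_2)+z_3z_4+\dots+z_{d-1}z_d),
\]
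where $S_0=k\ps{z_0,z_1,z_2}/(g)$ is a rational double point. If $\operatorname{char}k>0$, then $S_0$ is $F$-pure.
\item Let $d$ be even and $k=\C$. Suppose that $(Q,f)=(\widehat\co_{\cx,s},t)$ for a flat projective $\C\ps t$-scheme $\cx$ with special fibre $X$. Then $S$ is of type $A_n$ for some $n$.
\end{enumerate}
\end{thm}

\begin{ex}
The following singularities cannot be absorbed on any projective Gorenstein variety.
\begin{enumerate}
\item Isolated singularities cut out by an element of $\fm^2$ in a singular Gorenstein quotient singularity, or in the cone over $\mathrm{Gr}(2,5)$.
\item Isolated complete intersection singularities of positive dimension and embedding codimension at least two.
\item The simple singularities $z_0^2+z_1^3+z_2^5+z_3z_4+\dots+z_{d-1}z_d$ in characteristic $2$, $3$ or $5$.
\end{enumerate}
\end{ex}

\subsection{Obstructions for non-isolated threefold singularities}
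Let $X$ be a complex threefold with rational singularities and $T^1_X=\mathcal Ext^1(\Omega^1_X,\co_X)$. For a closed point $s$, put
\[
\tau_s=\dim_\C H^0_{s}(T^1_X),\qquad \sigma_s=\operatorname{rank}\Cl(\co^{\mathrm{an}}_{X,s}),
\]
where $H^0_s$ denotes sections supported at $s$. If $s$ is isolated, then $\tau_s$ is the Tjurina number.

\begin{thm}\label{T:Three}
Let $X$ be a complex projective Gorenstein threefold with canonical singularities. If a connected component $\sS$ of $\Sing(X)$ has an algebraic categorical absorption, then $\tau_s=\sigma_s$ for every closed point $s\in\sS$.
\end{thm}

\begin{cor}\label{C:Three}
Let $s\in\sS$ be as in Theorem \ref{T:Three}.
\begin{enumerate}
\item If $(X,s)$ is a compound $A$-singularity $xy=g(z,w)$, then $g=z^aw^b$ in suitable coordinates. Each of these toric singularities occurs on a canonical Gorenstein projective threefold with a KSOD.
\item If $(X,s)$ is an analytically $\Q$-factorial double point $x^2=g(y,z,w)$, then $\{g=0\}$ is a free divisor.
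\item If $(X,s)$ is isolated and analytically $\Q$-factorial, then it is rigid.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem \ref{T:List} and Corollary \ref{C:Three}(a) are classifications. Our other conditions are only shown to be necessary. In particular, we do not decide which singularities of types $D$ and $E$ can be absorbed when the hypotheses of Theorem \ref{T:Main}(c) fail.
\end{rem}

\subsection{Notation and conventions}
Varieties are reduced but may be reducible. Complete local $k$-algebras are quotients of power series rings over $k$. Modules are finitely generated right modules and functors are $k$-linear. A bar denotes idempotent completion.

\subsection{Roadmap}
Section \ref{S:Summary} states the tools for Theorem \ref{T:Main} and deduces Theorems \ref{T:Main} and \ref{T:List} from them. The tools are proved in Sections \ref{S:Prep}--\ref{S:Mono}. Section \ref{S:Three} treats threefolds and depends only on Section \ref{S:Prep}.

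\section{The main tools and the proof of Theorem \ref{T:Main}}\label{S:Summary}

\subsection*{Outline of the proof}
Serre duality and the cohomology operator of an embedded deformation give a trace of degree $0$ or $1$ on $\Dsg(S)$. Over a finite-dimensional algebra, such traces vanish on nilpotent endomorphisms and on Kodaira--Spencer classes, respectively. This yields parts (a) and (b). For part (c) we deform the algebras together with $X$. Monodromy permutes the simple modules of their generic fibres, and we show that this is incompatible with the weight lattices of types $D$ and $E$.

\subsection{Main tools}
Let $S$ be a complete local Gorenstein $k$-algebra of dimension $d\geq1$ with an isolated singularity.

\begin{defn}\label{D:Dom}
We call $S$ \emph{dominated} if there are a finite-dimensional $k$-algebra $R$, a complex $P$ of $R$-$S$-bimodules which is perfect over $S$, and an object $N\in\Dsg(R)$ such that
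\begin{enumerate}
\item $\pi=-\otimes^{\mathrm L}_RP$ maps $\Db(R)$ to $\Db(S)$, and
\item the induced functor $\pi\colon\Dsg(R)\to\Dsg(S)$ is fully faithful on $\thick(N)$ and satisfies $\pi(N)\cong k$.
\end{enumerate}
\end{defn}

\begin{prop}[See Section \ref{S:Prep}]\label{P:Dom}
If an isolated singularity $s$ of a projective Gorenstein variety $X$ has an algebraic categorical absorption, then $\widehat\co_{X,s}$ is dominated.
\end{prop}

\begin{prop}[See Section \ref{SS:Reg}]\label{P:Reg}
If $S$ is dominated and $S=Q/(f)$ is an embedded deformation, then $Q$ is regular.
\end{prop}

\begin{prop}[See Sections \ref{SS:Hyp} and \ref{SS:F}]\label{P:Hyp}
A dominated hypersurface singularity satisfies the conclusions of Theorem \ref{T:Main}(a) and (b).
\end{prop}

\begin{prop}[See Section \ref{S:Mono}]\label{P:Mono}
Let $\cx$ be a flat projective $\C\ps t$-scheme whose special fibre $X$ is a Gorenstein variety. Let $s\in X$ be an even-dimensional ADE-hypersurface singularity at which $\cx$ is regular. If $s$ has an algebraic categorical absorption, then it is of type $A$.
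\end{prop}

\subsection{Proofs of Theorems \ref{T:Main} and \ref{T:List}}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Proposition \ref{P:Dom}, $S$ is dominated. So $Q$ is regular by Proposition \ref{P:Reg}, and Proposition \ref{P:Hyp} gives (a) and (b). In the situation of (c), it follows that $\cx$ is regular at $s$ and that $s$ is of type ADE. Now apply Proposition \ref{P:Mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:List}]
Let $X=\{u=0\}$ for a section $u$ of the bundle $\mathcal E$ on the smooth variety $W$. At a singular point $s$, the map $du\colon T_sW\to\mathcal E|_s$ is not surjective. Choose a section $u'$ with $u'(s)$ outside its image and put $\cx=\{u+tu'=0\}\subseteq W\times\Spec\C\ps t$. This is flat over $\C\ps t$ since $u$ is regular. Moreover, $dt$ vanishes on $T_s\cx$, so $t\in\fm_{\cx,s}^2$. Hence Theorem \ref{T:Main}(a) and (c) apply.

For the converse, write $d=2m$ or $d=2m+1$ and define, respectively,
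\begin{align*}
Z&=\{x_1^{n+1}=y_1=\dots=y_m=0\}\subseteq\PP^{m+1},\\
Z&=\{x_1x_2=y_1=\dots=y_m=0\}\subseteq\PP^{m+2}.
\end{align*}
Then $\Db(Z)$ has a tilting object: $Z$ is finite or a pair of lines \cite{Bur}. Let $F$ be the first equation. Let $X=\{p_0F+\sum p_iy_i=0\}$ be the corresponding divisor in the projective bundle of $\co(\deg F)\oplus\co(1)^m$. It is a member of a base point free linear system. It has a single singular point, with local equation $F+\sum p_iy_i$, as required. By \cite[Proposition 2.10]{Orl06}, $\Db(X)$ has an SOD into $\Db(Z)$ and exceptional line bundles. As $X$ is Gorenstein, this SOD is admissible, cf.\ \cite{KPS}.
\end{proof}

\section{Preparations}\label{S:Prep}

For a noetherian ring $\Lambda$, every object of $\Dsg(\Lambda)$ is a shift of a module, and for modules $M,M'$ we have \cite{KV}
\begin{equation}\label{E:colim}
\Hom_{\Dsg(\Lambda)}(M,M')=\varinjlim_j\underline{\Hom}_\Lambda(\Omega^jM,\Omega^jM').
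\end{equation}
In particular, \emph{every endomorphism in $\Dsg(\Lambda)$ is isomorphic to a shift of an endomorphism of a module.}

\begin{lem}[{Cf.\ \cite[Corollary 2.4]{Che}}]\label{L:Idem}
If $\Lambda$ is a module-finite algebra over a field or over $k\ps t$, then $\Dsg(\Lambda)$ is idempotent complete.
\end{lem}
\begin{proof}
Represent an idempotent by a module endomorphism. Over the base ring, this endomorphism generates a finite commutative algebra, which is a product of local rings. Idempotents lift from any quotient of such a ring. So our idempotent is represented by an idempotent module endomorphism, and it splits.
\end{proof}

The residue field of an isolated singularity generates its singularity category as a thick subcategory \cite[Proposition A.2]{KMV}. Hence, in Definition \ref{D:Dom}, $\pi$ restricts to an equivalence
\begin{equation}\label{E:equiv}
\thick(N)\xrightarrow{\ \sim\ }\Dsg(S).
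\end{equation}

Let $\sS$ be a connected component of the singular locus of a projective variety $X$. By \cite{Orl11}, see \cite[Proposition 3.5]{KKP}, we have $\overline{\Dsg(X)}=\cc\oplus\cc'$, where $\cc$ is generated by the complexes supported on $\sS$. If $\sS=\{s\}$, then completion at $s$ identifies $\cc$ with $\Dsg(\widehat\co_{X,s})$. Part (b) below follows \cite[Section 3]{KKP}.

\begin{lem}\label{L:Red}
Let $\langle\Db(R_1),\dots,\Db(R_n)\rangle$ be an algebraic categorical absorption of $\sS$, and let $\ct_i\in\Db(X)$ be the image of $R_i$.
\begin{enumerate}
\item $R_i$ is finite-dimensional, $\ct_i$ is perfect, and $F_i=-\otimes^{\mathrm L}_{R_i}\ct_i$ is an equivalence from $\Db(R_i)$ onto the $i$-th component.
\item $F_i$ induces a fully faithful functor $\Dsg(R_i)\to\Dsg(X)$. Its image is $\cc_i\oplus\cc_i'$ with $\cc_i\subseteq\cc$ and $\cc_i'\subseteq\cc'$, and $\cc=\langle\cc_1,\dots,\cc_n\rangle$.
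\end{enumerate}
\end{lem}
\begin{proof}
(a) $R_i$ is finite-dimensional because $\Db(X)$ is Hom-finite. The given embedding $\Phi\colon\Db(R_i)\to\Db(X)$ has a right adjoint. So $\ct_i$ is homologically finite, hence perfect \cite[Proposition 1.11]{Orl06}. The dg algebra $\RHom(\ct_i,\ct_i)$ is quasi-isomorphic to $R_i$. Thus $F_i$ is defined and fully faithful on unbounded derived categories, with right adjoint $G=\RHom(\ct_i,-)$.

For a module $M$ we have $G\Phi M\cong M$. The counit $F_iG\to\mathrm{id}$ is invertible on $\thick(\ct_i)$, so it has the same cone on $\Phi M$ as on $\Phi(\Omega^jM)[j]$. There are finitely many simple modules, so $\Phi$ and $F_i$ send all modules to complexes with a common upper cohomological bound. Letting $j$ grow shows that the cone is zero. So $F_iM\cong\Phi M$, and $F_i$ and $\Phi$ have the same image.

(b) Let $L_i$ be left adjoint to $F_i$. For $E$ perfect and $M$ simple, $\Hom(L_iE,M[j])=\Hom(E,F_iM[j])$ vanishes for almost all $j$. So $L_iE$ is perfect. Therefore the adjunction descends to singularity categories, and so do the relations $L_iF_i\cong\mathrm{id}$ and $L_iF_j=0$ for $j>i$. Hence the induced functors are fully faithful with semiorthogonal images $\cd_i$. By Lemma \ref{L:Idem}, $\cd_i$ is closed under summands in $\cc\oplus\cc'$, so it decomposes as claimed. The category $\langle\cd_1,\dots,\cd_n\rangle$ is idempotent complete \cite[Lemma 2.2]{KPS}, hence contains $\cc$. Projecting to $\cc$ gives the last claim.
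\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Dom}]
The category $\cc\cong\Dsg(S)$ is $(d-1)$-Calabi--Yau \cite{Aus,Buc}, so the SOD of Lemma \ref{L:Red}(b) is orthogonal. Thus $k\cong\bigoplus F_i(N_i)$ with $F_i(N_i)\in\cc_i$. Take $R=\prod R_i$ and $N=(N_i)_i$, and let $P$ be the sum of the completed stalks of the $\ct_i$.
\end{proof}

\section{Traces on singularity categories}\label{S:Trace}

In this section and the next, $S$ is dominated, with $R$, $P$, $N$ as in Definition \ref{D:Dom}. We take $P$ bounded above with terms flat over $R$.

\subsection{Kodaira--Spencer classes}
Let $K\supseteq k$ be a field. For $S=k\ps x/J$ put $S_K=K\ps x/JK\ps x$. This is flat over $S$ and is again an isolated Gorenstein singularity, by the Jacobian criterion. Put $R_K=R\otimes_kK$ and $P_K=P\otimes_SS_K$. Every simple $R_K$-module is extended from $R$, so $\pi_K=-\otimes^{\mathrm L}_{R_K}P_K$ preserves boundedness. By \eqref{E:colim} and flatness, the graded endomorphism rings of $N$ and $k$ in the singularity categories are tensored with $K$ under this base change. Hence \eqref{E:equiv} also holds over $K$.

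Let $\partial$ be a $k$-derivation of $K$. It acts coefficientwise on $A=R_K$ and on $A=S_K$. For an $A$-module $M$, let $M^\partial$ be $M\oplus M$ with the action
\[
(v,v')a=(va,\ v'a+v\,\partial a).
\]
The functorial exact sequence $0\to M\to M^\partial\to M\to0$ defines a natural transformation $\kappa\colon\mathrm{id}\to[1]$ on $\Db(A)$ and on $\Dsg(A)$. It commutes with shifts up to sign. On a complex of free modules whose differential is given by matrices $\delta$, it is represented by $\pm\partial\delta$. Finally,
\begin{equation}\label{E:KS}
\pi_K(\kappa_M)=\kappa_{\pi_KM}.
\end{equation}
Indeed, let $\partial$ act on $P_K=P\otimes_SS_K$ through the second factor. Then $(v,v')\otimes p\mapsto(v\otimes p,\ v'\otimes p+v\otimes\partial p)$ is an isomorphism of extensions $M^\partial\otimes_{R_K}P_K\to(M\otimes_{R_K}P_K)^\partial$.

\subsection{Vanishing of traces}

\begin{defn}
A \emph{trace of degree $e$} on a $K$-linear triangulated category is a family of linear maps $\theta_M\colon\Hom(M,M[e])\to K$ with $\theta_M(\alpha\beta)=\theta_{M'}(\beta[e]\,\alpha)$ for all $\beta\colon M\to M'$ and $\alpha\colon M'\to M[e]$.
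\end{defn}

Part (a) below is a variant of Lenzing's trace argument \cite{Len}. That argument also underlies the no-loop theorem \cite{ILP} used in \cite{KKP}.

\begin{prop}\label{P:Trace}\leavevmode
\begin{enumerate}
\item Every trace of degree $0$ on $\Dsg(S)$ vanishes on nilpotent endomorphisms.
\item Every trace of degree $1$ on $\Dsg(S_K)$ vanishes on $\kappa_M\varphi$ for all objects $M$ and all $\varphi\in\End(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{E:colim} and \eqref{E:equiv}, the given endomorphism is isomorphic to the image of a module endomorphism under a shift of $\pi$ or $\pi_K$. We pull the trace back along this functor and use \eqref{E:KS}. So we may assume that $\theta$ is a trace on $\Dsg(R)$ or $\Dsg(R_K)$, and that $\varphi$ is an endomorphism of a module $M$.

(a) The semisimple part of the Jordan decomposition of $\varphi$ maps to zero in $\Dsg(S)$, so we may assume that $\varphi$ is nilpotent. Factoring $\varphi$ through its image gives $\theta_M(\varphi)=\theta_{\varphi M}(\varphi|_{\varphi M})$. This is zero by induction on the length.

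(b) Put $M_i=M(\rad R_K)^i$. These submodules are stable under $\varphi$. The quotients $M_i/M_{i+1}$ are semisimple, hence extended from $R$. So $M$ has a $K$-basis, adapted to the filtration, in which $R$ acts on every $M_i/M_{i+1}$ by matrices over $k$. Let $\nabla\colon M\to M$ apply $\partial$ to the coordinates. Then $\nabla(vr)-(\nabla v)r\in M_{i+1}$ for $v\in M_i$ and $r\in R$. Therefore
\[
\{(v,\nabla v+v')\mid v\in M_i,\ v'\in M_{i+1}\}\subseteq M_i^\partial
\]
is a submodule. It is an extension of $M_i$ by $M_{i+1}$, with class $\gamma_i$, say. Its pushout and pullback along the inclusion $\iota\colon M_{i+1}\to M_i$ are $M_i^\partial$ and $M_{i+1}^\partial$. Thus
\[
\theta_{M_i}(\kappa_{M_i}\varphi)=\theta_{M_i}(\iota[1]\gamma_i\varphi)=\theta_{M_{i+1}}(\gamma_i\varphi\iota)=\theta_{M_{i+1}}(\kappa_{M_{i+1}}\varphi).
\]
As $M_i=0$ for large $i$, the claim follows.
\end{proof}

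An embedded deformation $S=Q/(f)$ gives a natural transformation $\chi\colon\mathrm{id}\to[2]$ on $\Db(S)$ which commutes with shifts, the \emph{cohomology operator} \cite[Section 9.1]{Avr}. If $Q$ is regular, then $\chi$ is invertible on $\Dsg(S)$. The same holds over $K$.

\begin{cor}\label{C:Nil}
Let $S=Q/(f)$ be an embedded deformation.
\begin{enumerate}
\item If $d=2m+1$, then $\chi^m\varphi=0$ for every morphism $\varphi$ in the radical of $\Dsg(S)$.
\item If $d=2m+2$, then $\chi^m\kappa_M=0$ for every $M\in\Dsg(S_K)$.
\end{enumerate}
\end{cor}
\begin{proof}
The Calabi--Yau property gives a trace $\mathrm{tr}$ of degree $d-1$ for which the pairings $(\alpha,\beta)\mapsto\mathrm{tr}(\alpha\beta)$ are perfect. Since $\chi$ is natural, $\alpha\mapsto\mathrm{tr}(\chi^m\alpha)$ is a trace of degree $d-1-2m$. In (a), $\varphi\psi$ is nilpotent for every morphism $\psi$ in the opposite direction, so $\mathrm{tr}(\chi^m\varphi\psi)=0$. In (b), $\mathrm{tr}(\chi^m\kappa_M\psi)=0$ for every $\psi\in\End(M)$. Both claims follow from perfectness.
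\end{proof}

\section{From traces to normal forms}

\subsection{Proof of Proposition \ref{P:Reg}}\label{SS:Reg}
Let $(B,\fn)$ be a power series ring over $k$. We use two standard facts, see \cite{Sjo} and \cite[Sections 9.1 and 10.2]{Avr}.
\begin{itemize}
\item For $J\subseteq\fn^2$ there is a map $(J/\fn J)^*\to\Ext^2_{B/J}(k,k)$, natural in $J$. If $J=I+(f)$ with $f$ regular on $B/I$, it sends the functional with $I\mapsto0$ and $f\mapsto1$ to the cohomology operator.
\item If $J$ is generated by a regular sequence $f_1,\dots,f_c\in\fn^2$ with quadratic parts $q_i$, then $\Ext^*_{B/J}(k,k)$ is the Clifford algebra of $\sum q_i\chi_i$ over the polynomial ring $k[\chi_1,\dots,\chi_c]$ of cohomology operators. In particular, it is free over this central subring.
\end{itemize}
We also note the following. A morphism $\alpha$ in $\Db(S)$ or $\Db(S_K)$ that vanishes in the singularity category factors through a perfect complex. Hence $\chi^l\alpha=0$ in the derived category for $l\gg0$.

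Write $Q=B/I$ with $I\subseteq\fn^2$, lift $f$ to $\fn^2$ and put $J=I+(f)$. Suppose that $I\neq0$. As $f$ is regular on $Q$, we have $I\cap(f)=fI$ and $J/\fn J=I/\fn I\oplus kf$. No prime factor $p$ of $f$ divides all of $I$: if $I=pI'$, then $fI'\subseteq I$, so $I'\subseteq pI'$ and $I'=0$. Hence there is a $g\in I\setminus\fn I$ coprime to $f$. Put $C=B/(f,g)$. Restriction of scalars gives a ring homomorphism
\[
\rho\colon\Ext^*_S(k,k)\to\Ext^*_C(k,k).
\]
By the first fact, $\rho(\chi)=\chi_1$, and $\rho(\xi)=\chi_2$ for some $\xi\in\Ext^2_S(k,k)$.

Let $d$ be odd. If $k$ has $\ell$ indecomposable summands in $\Dsg(S)$, then $\Hom_{\Dsg(S)}(k,k[2j])$ has dimension at most $\ell^2$ modulo the radical. For $j=\ell^2$, some non-trivial linear combination $\varphi$ of $\chi^j,\chi^{j-1}\xi,\dots,\xi^j$ therefore lies in the radical. By Corollary \ref{C:Nil}(a), $\chi^l\varphi=0$ in $\Ext^*_S(k,k)$ for $l\gg0$. Applying $\rho$ contradicts the algebraic independence of $\chi_1$ and $\chi_2$.

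Let $d$ be even. Take $K=k(\lambda)$, $\partial=d/d\lambda$ and $\gamma=\xi-\lambda\chi$, and form the triangle
\[
K[-2]\xrightarrow{\ \gamma\ }K\xrightarrow{\ a\ }M\xrightarrow{\ b\ }K[-1]
\]
in $\Db(S_K)$. Represent $\xi$ and $\chi$ by chain maps on a free resolution of $k$ over $S$. Differentiating the differential of the mapping cone gives $\kappa_M=\pm a\chi b$, where we suppress shifts. By Corollary \ref{C:Nil}(b), $a\chi^lb=0$ in $\Db(S_K)$ for $l\gg0$.

Now restrict scalars to $C_K$. Then $\gamma$ becomes the central non-zero-divisor $\chi_2-\lambda\chi_1$ of $E=\Ext^*_{C_K}(K,K)$. So composition with $a$ is an isomorphism of $E$-modules $E/\gamma E\to\Ext^*_{C_K}(K,M)$. Since $a\chi_1^lb=0$, the triangle shows that $a\chi_1^l=y\gamma$ for some $y\in\Ext^*_{C_K}(K,M)$. But $\gamma$ annihilates this module, so $\chi_1^l\in\gamma E$. This is impossible, because $E/\gamma E$ is a non-zero free $K[\chi_1]$-module. Hence $I=0$ in both cases. \qed

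\subsection{Hypersurface singularities}\label{SS:Hyp}
We prove Proposition \ref{P:Hyp}, except for $F$-purity. Let $S=B/(f)$ and let $q$ be the quadratic part of $f$. Now $\chi$ is invertible on $\Dsg(S)$.

\subsubsection*{Odd dimension}
By Corollary \ref{C:Nil}(a), $\End_{\Dsg(S)}(k)$ is semisimple. It is the degree zero part of $\Ext^*_S(k,k)[\chi^{-1}]$, which is the even part $C_0$ of the Clifford algebra $C_0\oplus C_1$ of $q$. Suppose that the polar form of $q$ is degenerate. Then its radical contains a vector $v\neq0$ with $q(v)=0$. In characteristic $2$ this uses that $d+1$ is even, so that the radical has dimension at least two. Then $vC_1$ is a non-zero ideal of $C_0$ with square zero, a contradiction. So the polar form is non-degenerate, and $S$ is a node by the splitting lemma \cite{GP}.

\subsubsection*{Even dimension}
By the splitting lemma we may assume that
\[
f=g(x_1,\dots,x_r)+\textstyle\sum u_iv_i,
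\]
where $r$ is odd and the quadratic part of $g$ is $0$ or $x_1^2$. We first show that $r\leq3$, using ideals $I$ with $f\in I^2$ as in Buchweitz--Greuel--Schreyer \cite{BGS}.

Suppose that $r\geq5$. The zero locus in $\PP^{r-2}$ of the cubic part of $g(0,x_2,\dots,x_r)$ contains an integral curve. Let $K$ be its function field. After renumbering, its generic point is $(1:a_3:\dots:a_r)$ and there is a $k$-derivation $\partial$ of $K$ with $\partial a_3\neq0$. Let $y$ denote the list of linear forms $x_1$, $u_i$, $v_i$ and $x_j-a_jx_2$ for $j\geq3$. In the coordinates $(y,x_2)$, the quadratic part of $f$ involves only $y$, and the coefficient of $x_2^3$ is zero. Hence $f\in I^2$ for $I=(y,x_2^2)$.

Write $f=\sum b_ic_i$, where the $b_i$ are the listed generators of $I$ and $c_i\in I$. The associated Koszul matrix factorization $\delta$ has entries $0$, $\pm b_i$ and $\pm c_i$. It defines a maximal Cohen--Macaulay $S_K$-module $M$. By Corollary \ref{C:Nil}(b), $\kappa_M$ vanishes in $\Ext^1_{S_K}(M,M)=\Hom_{\Dsg(S_K)}(M,M[1])$. So $\partial\delta$ is null-homotopic modulo $f$, and all its entries lie in $I$. This contradicts $\partial(x_3-a_3x_2)=-(\partial a_3)x_2\notin I$.

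Thus $f=g(z_0,z_1,z_2)+z_3z_4+\dots+z_{d-1}z_d$, where $S_0=k\ps{z_0,z_1,z_2}/(g)$ is a normal surface singularity. By Kn\"orrer periodicity \cite{Kno,Sol}, $\Dsg(S_0)\cong\Dsg(S)$. By \eqref{E:equiv}, the Grothendieck group of this category is a quotient of $K_0(\Db(R))$. It surjects onto $\Cl(S_0)$, which is therefore finitely generated.

We conclude by a classical argument, cf.\ \cite[Section 17]{Lip}. Let $Y\to\Spec S_0$ be the minimal resolution. Then $\Pic Y$ is finitely generated. As $S_0$ is complete, $\Pic Y\to\Pic Z$ is surjective for every effective exceptional divisor $Z$. Now $\Pic^0Z$ is the group of $k$-points of a smooth connected commutative algebraic group of dimension $h^1(\co_Z)$. It is finitely generated only if this dimension is zero. So $H^1(Y,\co_Y)=0$ by the theorem on formal functions. Being Gorenstein, $S_0$ is a rational double point. \qed

\subsection{$F$-purity}\label{SS:F}
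Let $\operatorname{char}k>0$ and keep $S_0$ and $Y$ as above, with exceptional curves $E_1,\dots,E_n$. We compute $h^1(\Omega^1_Y)$ and deduce that $S_0$ is $F$-pure. For related comparisons between deformations of $Y$ and Frobenius, see \cite[Section 6]{LMM}.

By \cite{AV,VdB}, $S_0$ has $n$ indecomposable non-free maximal Cohen--Macaulay modules, with sum $M$, say. Moreover, $Y$ has a tilting bundle $\co_Y\oplus\mathcal M$ with endomorphism ring $\Gamma=\End_{S_0}(S_0\oplus M)$. Let $e\in\Gamma$ be the idempotent of $S_0$. Then $\Dsg(S_0)$ is additively equivalent to the category of projective modules over $\Pi=\Gamma/\Gamma e\Gamma$. Every linear form on $\Pi/[\Pi,\Pi]$ extends to a trace of degree $0$ on this category, by the Hattori--Stallings construction. Proposition \ref{P:Trace}(a) thus gives $\rad\Pi\subseteq[\Pi,\Pi]$, so $\dim\Pi/[\Pi,\Pi]=n$.

The space $\Pi/[\Pi,\Pi]$ is the cokernel of the map of Hochschild homology groups over $k$
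\[
S_0=HH_0(e\Gamma e)\to HH_0(\Gamma)\cong HH_0(Y),
\]
where we use \cite{Kel}. As $Y$ is regular and $F$-finite, its Hochschild homology sheaves are the $\Omega_Y^j$, and $\Omega^1_Y$ is locally free of rank two. Coherent sheaves on $Y$ have no cohomology in degrees $\geq2$. So there is an exact sequence
\[
0\to H^1(Y,\Omega^1_Y)\to HH_0(Y)\to H^0(Y,\co_Y)\to0,
\]
which is split by the map above. Hence $h^1(\Omega^1_Y)=n$.

There are line bundles $\mathcal L_i$ on $Y$ with $\mathcal L_i\cdot E_j=\delta_{ij}$. Their $d\log$ classes are linearly independent, as one sees on the $E_j$, so they span $H^1(\Omega_Y^1)$. They come from $H^1(Z^1)$, where $Z^1$ is the sheaf of closed $1$-forms. Also $H^2(Z^1)=0$, since $F_*Z^1$ is coherent. The sequence $0\to Z^1\to\Omega^1_Y\to d\Omega^1_Y\to0$ now gives $H^1(d\Omega^1_Y)=0$. Hence the Cartier operator $F_*\Omega^2_Y\to\Omega^2_Y$, which is surjective with kernel $F_*d\Omega^1_Y$, is surjective on global sections. Since $\Omega^2_Y\cong\co_Y$, we obtain an $S_0$-linear surjection $F_*S_0\to S_0$. So $S_0$ is $F$-pure, and Proposition \ref{P:Hyp} is proved. \qed

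\section{Obstructions from monodromy}\label{S:Mono}

We prove Proposition \ref{P:Mono}. Deformations of absorbing subcategories along a smoothing were studied in \cite{Kaw,KS}.

\subsection{The weight lattice}
ADE-polynomials are quasi-homogeneous. So we can choose coordinates on $Q=\widehat\co_{\cx,s}\cong\C\ps{z_0,\dots,z_d}$ in which $t$ is the ADE-polynomial $f$. Let $n$, $h$ and $m_1,\dots,m_n$ be the rank, Coxeter number and exponents of its root system. Put
\[
S'=Q\otimes_{\C\ps t}\C\ps u=\C\ps{z_0,\dots,z_d,u}/(f-u^h),\qquad t=u^h.
\]
This is an isolated singularity. Let $c$ be the automorphism $u\mapsto\zeta u$, where $\zeta=e^{2\pi i/h}$. It acts on $L=K_0(\Dsg(S'))$.

\begin{lem}\label{L:Lattice}
The group $L$ is free of rank $n$, and $c$ has eigenvalues $\zeta^{m_1},\dots,\zeta^{m_n}$. In particular, $L^c=0$, and $\det(1-c)$ is the determinant of the Cartan matrix.
\end{lem}
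\begin{proof}
Kn\"orrer's functor commutes with $c$, so we may assume $d=2$. The monodromy of $f$ is a Coxeter element. By \cite{Bri}, the family $f=u^h$ has a simultaneous resolution $Y$. This is a small resolution of $S'$ with $n$ exceptional curves. By \cite{VdB}, there are indecomposable modules $M_1,\dots,M_n$ such that $\End_{S'}(S'\oplus\bigoplus M_i)$ has finite global dimension. So every $S'$-module has a finite resolution by sums of $S'$ and the $M_i$, and $L$ is generated by $n$ elements. Therefore the surjection $L\to\Cl(S')=\Pic Y\cong\Z^n$ is an isomorphism.

On analytic representatives, restriction to a nearby fibre $u=\varepsilon$ identifies $\Pic Y$ with the second cohomology of the Milnor fibre $f=\varepsilon^h$. These restrictions form a flat section as $\varepsilon$ varies, and the arc from $\varepsilon$ to $\zeta\varepsilon$ covers a simple loop in the $t$-disc. So $c$ acts by the monodromy or its inverse. The assertions are now standard properties of Coxeter elements.
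\end{proof}

\subsection{Deforming the algebras}
Assume that $h$ is even. Put $\iota=c^{h/2}$ and $L^-=\ker(1+\iota)\subseteq L$.

\begin{lem}\label{L:Perm}
If $s$ has an algebraic categorical absorption, then $(c-1)L^-\subseteq(1-\iota)L$.
\end{lem}
\begin{proof}
Let $\ct_i$, $R$, $P$ and $N$ be as in the proof of Proposition \ref{P:Dom}. Since $\Ext^2(\ct_i,\ct_i)=0$, each $\ct_i$ extends to a perfect complex on $\cx$ \cite[Theorem 3.1.1 and Proposition 3.6.1]{Lie}. By base change, its derived endomorphism algebra is a finite free $\C\ps t$-algebra in degree zero, with special fibre $R_i$. Take the product of these algebras and the sum of the completed stalks at $s$, and extend scalars to $\C\ps u$. We obtain a finite free $\C\ps u$-algebra $\Lambda$ with $\Lambda/u\Lambda=R$, and a complex $P'$ of $\Lambda$-$S'$-bimodules which is perfect over $S'$ and deforms $P$. The automorphism $c$ acts on both, and it acts trivially on $R$.

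Let $j^*$ be derived reduction modulo $u$ and $j_*$ its right adjoint, for either $\Lambda$ or $S'$. Both preserve bounded complexes and perfect complexes. The functor $\pi'=-\otimes^{\mathrm L}_\Lambda P'$ commutes with $c$ and satisfies $j^*\pi'=\pi j^*$ and $\pi'j_*=j_*\pi$. By Nakayama's lemma it preserves boundedness, so it descends to singularity categories. There we have $\pi'(j_*N)\cong\C$ and
\[
\Hom(j_*N,j_*N[l])=\Hom(j^*j_*N,N[l])\quad\text{for all }l.
\]
The triangle $N[1]\to j^*j_*N\to N$ shows that $j^*j_*N\in\thick(N)$. Hence $\pi'$ is fully faithful on $\thick(j_*N)$. As in \eqref{E:equiv}, it maps this subcategory equivalently onto $\Dsg(S')$. The subcategory is stable under $c$, so $\pi'\colon K_0(\Dsg(\Lambda))\to L$ has a $c$-equivariant section $\sigma$.

Write $K_0(\Dsg(\Lambda))=G/H$, where $G=K_0(\Db(\Lambda))$ and $H$ is generated by the projective modules. These are determined by their reductions modulo $u$, so $c$ fixes $H$ pointwise. Let $W=K_0(\Db(\Lambda[u^{-1}]))$. The kernel of the surjection $G\to W$ is generated by classes of $R$-modules, which are also fixed by $c$. As $L^c=0$, the map $G\to L$ factors through $W$. Finally, $W$ has a basis of simple modules, which is permuted by $c$. Thus $\ker(1+\iota)=(1-\iota)W$ in $W$.

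Let $v\in L^-$ and lift $\sigma(v)$ to $\tilde v\in G$. Then $(1+\iota)\tilde v\in H$, so $(1+\iota)(c-1)\tilde v=0$. Hence the image of $(c-1)\tilde v$ in $W$ lies in $(1-\iota)W$. Mapping to $L$ gives $(c-1)v\in(1-\iota)L$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Mono}}
Suppose that $s$ is of type $D$ or $E$. Then $h$ is even. Let $n^-$ and $n^+$ be the numbers of odd and even exponents. By Lemma \ref{L:Lattice}, they are the ranks of the lattices $L^-$ and $L/L^-$.

Consider the group $A=L^-/(1-\iota)L$. It is the cokernel of the map $L/L^-\to L^-/2L^-$ induced by $1-\iota$, so $2^{n^--n^+}$ divides $|A|$. By Lemma \ref{L:Perm}, $A$ is a quotient of $L^-/(c-1)L^-$. So $|A|$ divides $\det(1-c|_{L^-})$, which divides $\det(1-c)$. This contradicts each column of the following table.
\[
\begin{array}{c|ccccc}
 & D_n,\ n\geq4\text{ even} & D_n,\ n\geq5\text{ odd} & E_6 & E_7 & E_8\\\hline
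n^--n^+ & n & n-2 & 2 & 7 & 8\\
\det(1-c) & 4 & 4 & 3 & 2 & 1
\end{array}
\]
Hence $s$ is of type $A$. \qed

\section{Canonical threefold singularities}\label{S:Three}

Let $X$ and $\sS$ be as in Theorem \ref{T:Three}. Let $V\subseteq X$ be the complement of the other components of $\Sing(X)$. The link between K-regularity and the Du Bois complexes $\DB^p_V$ that we use is due to Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW}, see also \cite{She}. For isolated singularities, relations between Du Bois invariants, $\tau_s$ and $\sigma_s$ go back to Namikawa--Steenbrink \cite{NS}.

We recall some standard facts. The singularities of $V$ are rational, so $\DB^0_V=\co_V$ \cite{Sai}. The sheaves $\mathcal H^0(\DB^p_V)$ are the reflexive differentials \cite{HJ}, and $\mathcal H^q(\DB^p_V)=0$ for $p+q>3$ \cite[Chapter 7]{PS}. Outside a finite set, $V$ has quotient singularities \cite{Rei}. There it is a rational homology manifold and the $\DB^p_V$ are sheaves.

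\subsection{From absorptions to Du Bois complexes}

\begin{prop}\label{P:DB}
We have $\mathcal H^q(\DB^p_V)=0$ for all $p$ and all $q>0$.
\end{prop}
\begin{proof}
For a dg category $\cd$, let $NK(\cd)$ be the cofibre of $K(\cd)\to K(\cd\otimes\C[t])$ in non-connective K-theory. This is a Morita invariant, is additive for SODs and sends Verdier quotients to cofibre sequences \cite{Sch}. It vanishes on $\Db(V)$ and $\Db(R_i)$. Indeed, tensoring these with $\C[t]$ gives $\Db(V\times\mathbb A^1)$ and $\Db(R_i[t])$ up to Morita equivalence, cf.\ \cite[Section 6]{Lun}, and G-theory is homotopy invariant. Since $\overline{\Dsg(V)}\cong\cc$, it follows that
\[
NK_0(V)\cong NK_1(\cc)\quad\text{and}\quad NK_1(\Dsg(R_i))\cong NK_0(R_i)=0.
\]
The last group vanishes because $K_0$ is unchanged modulo nilpotent ideals. The functors in Lemma \ref{L:Red} are dg functors. So $NK_1(\cc)=\bigoplus NK_1(\cc_i)$ is a summand of $\bigoplus NK_1(\Dsg(R_i))$. Hence $NK_0(V)=0$.

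Let $\mathcal N_q$ be the Zariski sheaf associated with $NK_q$. It is supported on $\sS$, which has dimension at most one. The descent spectral sequence \cite{TT} therefore has only two columns, and $NK_0(V)$ surjects onto $H^0(V,\mathcal N_0)$. So $\mathcal N_0$ has no global sections.

By \cite[Theorem 0.4 and (0.5)]{CHWW}, for affine $U\subseteq V$ the group $NK_0(U)$ has the natural direct summand $H^1_{\mathrm{cdh}}(U,\Omega^1_{/\Q})\otimes_\Q t\Q[t]$. We have $H^q_{\mathrm{cdh}}(U,\Omega^p_{/\C})=H^0(U,\mathcal H^q(\DB^p_V))$, cf.\ \cite{HJ,She}, and this vanishes for $p=0<q$. The exact sequence of cdh sheaves
\[
0\to\Omega^1_{\C/\Q}\otimes_\C\co\to\Omega^1_{/\Q}\to\Omega^1_{/\C}\to0
\]
thus shows that $\mathcal H^1(\DB^1_V)$ is a summand of $\mathcal N_0$. It has finite support and no global sections, so it is zero.

Finally, consider the spectral sequence of analytic sheaves with $E_1^{p,q}=\mathcal H^q(\DB^p_V)^{\mathrm{an}}$. It converges to the constant sheaf $\C$ in degree zero. The only remaining terms with $q>0$ are $E_1^{1,2}$ and $E_1^{2,1}$. Their incoming differentials start at $E^{0,2}=0$ or $E^{1,1}=0$, and all terms of total degree $4$ vanish. So both survive, and hence they are zero.
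\end{proof}

\subsection{Proof of Theorem \ref{T:Three}}
We work near $s$, where $\omega_V\cong\co_V$. Let $T_V$ be the tangent sheaf. By Proposition \ref{P:DB}, $\DB^2_V\cong T_V$. As $\co_V$ has depth three at $s$, the local cohomology of $\mathrm R\mathcal Hom(\Omega^1_V,\co_V)$ at $s$ vanishes in degrees $\leq2$. Its hypercohomology spectral sequence gives $H^0_s(T^1_V)\cong H^2_s(T_V)$. By local duality,
\begin{equation}\label{E:tau}
\tau_s=\dim\mathcal Ext^1(\DB^2_V,\omega_V)_s.
\end{equation}

Let $\mathcal K$ be the cone of the Poincar\'e morphism $\Q^H_V\to\mathbf D(\Q^H_V)(-3)[-6]$ in the derived category of mixed Hodge modules. It has finite support, so $\mathcal K_s$ is a complex of mixed Hodge structures. The graded de Rham functor commutes with duality and sends $\Q^H_V$ to the Du Bois complexes \cite{Sai}. It yields triangles
\begin{equation}\label{E:tri}
\DB^p_V\to\mathrm R\mathcal Hom(\DB^{3-p}_V,\omega_V)\to\gr^p_F\mathcal K_s[p]\to\DB^p_V[1].
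\end{equation}
Let $H=H^2(\mathcal K_s)$. For $p=1$, Proposition \ref{P:DB} and \eqref{E:tau} give $\tau_s=\dim\gr^1_FH$. For $p=0$, the first map in \eqref{E:tri} is an endomorphism of $\co_V$ which is invertible away from $s$. So it is invertible, and $\gr^0_FH=0$.

A punctured neighbourhood of $s$ is a rational homology manifold. Hence $H$ is the second cohomology of the link, which is the stalk $\mathcal H^{-1}(\mathrm{IC}_V)_s$ of the intersection complex. By the decomposition theorem, it is a summand of $H^2$ of the fibre over $s$ of a resolution. So its Hodge types $(a,b)$ satisfy $a,b\geq0$ and $a+b\leq2$. As $\gr_F^0H=0$, Hodge symmetry leaves only the type $(1,1)$. Thus $\tau_s=\dim\mathcal H^{-1}(\mathrm{IC}_V)_s$. For a rational threefold singularity this dimension equals $\sigma_s$, by Park--Popa \cite[Theorem B]{PP}. \qed

\subsection{Proof of Corollary \ref{C:Three}}
(a) Write $g=\prod_{i=1}^rg_i^{a_i}$ with pairwise coprime irreducible $g_i$ in $(B,\fn)=\C\{z,w\}$. The class group is $\Z^r/\Z(a_1,\dots,a_r)$, cf.\ \cite{IW}, so $\sigma_s=r-1$. Let $g_0=g_1\cdots g_r$, of order $\nu\geq r$, and $e=g/g_0$. Then $dg=e\eta$ with $\eta=\sum a_i(g_0/g_i)\,dg_i$. Hence $T^1_{X,s}=B/eI$, where $I$ is generated by $g_0$ and the two coefficients of $\eta$. No $g_i$ divides $\eta$, so $I$ has finite colength and $H^0_s(T^1_X)=eB/eI\cong B/I$. As $I\subseteq\fn^{\nu-1}$, Theorem \ref{T:Three} gives
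\[
\tfrac12\nu(\nu-1)\leq\dim B/I=r-1\leq\nu-1.
\]
So either $\nu=1$, or $\nu=r=2$ and $I=\fn$. In the second case $(g_1,g_2)=\fn$, because $I\subseteq(g_1,g_2)$. In both cases $g$ is a monomial in suitable coordinates.

For existence, let $\Sigma$ be the blow-up of $\PP^2$ at a point $o$ and then at a point of the exceptional curve. Let $C_1,C_2$ be the two curves over $o$, and put $Z=aC_1+bC_2$. Over an affine neighbourhood of $o$, the surface $\Sigma$ has a tilting bundle \cite{VdB}. Its restriction to $Z$ generates, and has no higher self-extensions since the fibres have dimension at most one. So $Z$ has a tilting bundle. Let $X$ be the blow-up of $\Sigma\times\PP^1$ along $Z\times\{0\}$. Its singularities are locally toric and Gorenstein, hence canonical, and they include $xy=z^aw^b$. The blow-up formula \cite[Theorem 5.1]{KPS} gives a KSOD with components $\Db(Z)$ and $\Db(\Sigma\times\PP^1)$.

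(b) Here $g$ is reduced and $\tau_s=\sigma_s=0$. So $T^1_{X,s}=\C\{y,z,w\}/(g,g_y,g_z,g_w)$ is Cohen--Macaulay of dimension one. This is Aleksandrov's criterion for freeness \cite{Ale}.

(c) Here $\dim T^1_{X,s}=\tau_s=\sigma_s=0$. \qed

\begin{thebibliography}{CHWW}
\small
\bibitem[Ale]{Ale} A.~G. Aleksandrov, \emph{Nonisolated Saito singularities}, Mat. Sb. 137 (1988).
\bibitem[AV]{AV} M. Artin, J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985).
\bibitem[Aus]{Aus} M. Auslander, \emph{Functors and morphisms determined by objects}, in: Representation theory of algebras, Dekker, 1978.
\bibitem[Avr]{Avr} L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Birkh\"auser, 1998.
\bibitem[Bri]{Bri} E. Brieskorn, \emph{Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen}, Math. Ann. 178 (1968).
\bibitem[Buc]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, AMS, 2021.
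\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).
\bibitem[Bur]{Bur} I. Burban, \emph{Derived categories of coherent sheaves on rational singular curves}, Fields Inst. Commun. 40 (2004).
\bibitem[Che]{Che} X.-W. Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. 16 (2011).
\bibitem[CHWW]{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).
\bibitem[GP]{GP} G.-M. Greuel, G. Pfister, \emph{The splitting lemma in any characteristic}, arXiv:2507.17078.
\bibitem[HJ]{HJ} A. Huber, C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. 1 (2014).
\bibitem[ILP]{ILP} K. Igusa, S. Liu, C. Paquette, \emph{A proof of the strong no loop conjecture}, Adv. Math. 228 (2011).
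\bibitem[IW]{IW} O. Iyama, M. Wemyss, \emph{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. 738 (2018).
\bibitem[KKP]{KKP} M. Kalck, C. Klapproth, N. Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}, arXiv:2404.07816.
\bibitem[KP]{KP} M. Kalck, N. Pavic, \emph{Categorical absorptions of cone singularities}, with an appendix joint with Y. Kawamata, arXiv:2607.25406.
\bibitem[KPS]{KPS} M. Kalck, N. Pavic, E. Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}, Mosc. Math. J. 21 (2021).
\bibitem[KKS]{KKS} J. Karmazyn, A. Kuznetsov, E. Shinder, \emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022).
\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Semi-orthogonal decomposition and smoothing}, arXiv:2112.14452.
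\bibitem[Kel]{Kel} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. 3 (1998).
\bibitem[KMV]{KMV} B. Keller, D. Murfet, M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).
\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).
\bibitem[Kn\"o]{Kno} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem[KS]{KS} A. Kuznetsov, E. Shinder, \emph{Categorical absorptions of singularities and degenerations}, arXiv:2207.06477.
\bibitem[Len]{Len} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969).
\bibitem[Lie]{Lie} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[LMM]{LMM} C. Liedtke, G. Martin, Y. Matsumoto, \emph{Torsors over the rational double points in characteristic $p$}, arXiv:2110.03650.
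\bibitem[Lip]{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Lun]{Lun} V. Lunts, \emph{Categorical resolution of singularities}, J. Algebra 323 (2010).
\bibitem[NS]{NS} Y. Namikawa, J. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995).
\bibitem[Orl06]{Orl06} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
\bibitem[Orl11]{Orl11} D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
\bibitem[PP]{PP} S.~G. Park, M. Popa, \emph{$\Q$-factoriality and Hodge--Du Bois theory}, arXiv:2508.17748.
\bibitem[PS]{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
\bibitem[Rei]{Rei} M. Reid, \emph{Canonical 3-folds}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, 1980.
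\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), and \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[Sch]{Sch} M. Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. 253 (2006).
\bibitem[She]{She} W. Shen, \emph{On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402.
\bibitem[Sj\"o]{Sjo} G. Sj\"odin, \emph{A set of generators for $\mathrm{Ext}_R(k,k)$}, Math. Scand. 38 (1976).
\bibitem[Sol]{Sol} \O. Solberg, \emph{Hypersurface singularities of finite Cohen--Macaulay type}, Proc. London Math. Soc. 58 (1989).
\bibitem[TT]{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, 1990.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\end{thebibliography}

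\end{document}
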